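\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\KHI}{\mathit{KHI}}
\newcommand{\dcover}{\Sigma_2}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\bG}{\mathbf{\Gamma}}

\title{Heegaard genus two, small homology, and $\SU(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\RP^3\#\RP^3$ and $\RP^3\#L(3,1)$ are the only closed, orientable 3-manifolds of Heegaard genus 2, with first homology of order at most $7$, whose fundamental groups have no non-abelian $\SU(2)$ representations. This extends a theorem of Baldwin and Sivek for orders $1$, $3$, and $5$. The case of order $7$ combines instanton knot homology with results on left-orderable groups.
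\end{abstract}

\maketitle

\section{Introduction}

A closed, orientable 3-manifold $Y$ is called \emph{$\SU(2)$-abelian} if no representation $\pi_1(Y)\to\SU(2)$ has non-abelian image. Lens spaces are the obvious examples, and other examples appear to be scarce when $H_1(Y)=H_1(Y;\Z)$ is small. They have been classified among Seifert fibered spaces \cite{sz}, and there are strong restrictions on Stein fillable examples \cite{bs-stein} and on branched covers \cite{zentner,glp}.

Baldwin and Sivek \cite[Theorem~1.1]{bs} showed that a manifold of Heegaard genus 2 is never $\SU(2)$-abelian if its first homology has order $1$, $3$, or $5$. For order $2$ they found non-abelian representations into $\SO(3)$ \cite[Theorem~1.5]{bs}. We are not aware of any later result covering further orders. Our main theorem gives a complete classification through order $7$.

\begin{theorem}\label{thm:main}
Let $Y$ be a rational homology 3-sphere of Heegaard genus 2 with $|H_1(Y)|\leq 7$. Then $Y$ is $\SU(2)$-abelian if and only if it is homeomorphic to
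\[ \RP^3\#\RP^3 \qquad\text{or}\qquad \RP^3\#L(3,1). \]
In particular, $\pi_1(Y)$ has a non-abelian $\SU(2)$ representation if $Y$ is irreducible, or if $|H_1(Y)|\in\{1,2,3,5,7\}$.
\end{theorem}

Some bound on the order is needed, as the following $\SU(2)$-abelian manifolds of Heegaard genus 2 show.
\begin{itemize}
\item The sums $\RP^3\#L(n,1)$ realize every even order $2n\geq4$. Theorem~\ref{thm:main} therefore determines exactly which orders less than $9$ occur.
\item Seifert fibered spaces over $S^2(2,4,4)$ give irreducible examples \cite{sz}, starting at order $16$.
\item The branched double cover of $8_{16}$ is an example of odd order $35$ \cite{zentner}.
\end{itemize}

As in \cite{bs}, we use a theorem of Birman and Hilden \cite{bh} to write $Y$ as the branched double cover $\dcover(L)$ of a 3-bridge link. A representation $\pi_1(S^3\setminus L)\to\SU(2)$ is \emph{meridian-traceless} if it takes meridians to purely imaginary unit quaternions. Following Zentner \cite{zentner}, we call $L$ \emph{$\SU(2)$-simple} if each such representation can be conjugated into the binary dihedral group $\{e^{i\theta}\}\cup\{e^{i\theta}j\}$. The order-$7$ case of Theorem~\ref{thm:main} comes from the following.

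\begin{theorem}\label{thm:det7}
Let $K$ be an $\SU(2)$-simple knot of determinant $7$. Then, up to mirroring, $K$ is either fibered or the knot $5_2$. If its bridge index is at most $3$, then up to mirroring it is $T_{2,7}$ or $5_2$.
\end{theorem}

Baldwin and Sivek did not expect their strategy to reach odd orders beyond $5$. Their proof for order $5$ uses a criterion of Li and Liang \cite{ll} for a knot to be an instanton L-space knot, together with the classification of such knots in genus 2 by Farber, Reinoso, and Wang \cite{frw}, and the analogues for order $7$ are not available. We avoid both. In their place we use two theorems on left-orderability, due to Boyer, Gordon, and Hu \cite{bgh} and to Tao Li \cite{li}, which dispose of L-space knots of every genus at once.

\begin{theorem}\label{thm:veering}
Let $K$ be a fibered knot of bridge index $3$ such that $H_1(\dcover(K))$ is cyclic of prime power order. If the monodromy of $K$ is right-veering or left-veering, then $K$ is not $\SU(2)$-simple and $\dcover(K)$ is not $\SU(2)$-abelian.
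\end{theorem}

The hypothesis on the monodromy holds, for example, if $K$ is strongly quasipositive \cite{hedden,hkm}. If instead the monodromy veers in neither direction and the genus is at least 2, we show in Proposition~\ref{prop:nine} that the instanton knot homology $\KHI(K)$ has dimension at least $9$. This is too large for an $\SU(2)$-simple knot of determinant $7$. For non-fibered knots we use a formula from a recent preprint of Bhat, Li, and Ye \cite{bly}, which lets us compute the rank of a natural endomorphism of $\KHI(K)$ by counting representations.

When $|H_1(Y)|$ is even, $L$ has more than one component. Order $2$ needs only the observation that the $\SO(3)$ representations constructed in \cite[\S7]{bs} always lift to $\SU(2)$. For cyclic homology of order $4$ or $6$ we determine the multivariable Alexander polynomial of $L$, and then use it to find an essential annulus in the exterior of $L$.

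We do not settle orders $8$ and $9$. In the latter case the dimension count no longer suffices, since $8_{20}$ is a fibered 3-bridge knot with $\det=\dim\KHI=9$.

\subsection*{Organization}
Section~\ref{sec:covers} relates representations of $L$ to those of $\dcover(L)$ and treats the case $2H_1(Y)=0$. Section~\ref{sec:orders} proves Theorem~\ref{thm:veering}. Section~\ref{sec:khi} contains the results on instanton knot homology, which we apply in Section~\ref{sec:odd} to orders $3$, $5$, and $7$. Section~\ref{sec:even} handles orders $4$ and $6$. All Floer homology groups have complex coefficients, and numbered citations refer to arXiv versions where these are listed.

\section{From traceless representations to branched double covers}\label{sec:covers}

Let $L\subset S^3$ be an oriented link with group $\pi=\pi_1(S^3\setminus L)$, and let $\phi:\pi\to\Z$ send each oriented meridian to $1$. We write $G$ for the quotient of $\pi$ by the squares of all meridians. The image of $\pi^+=\phi^{-1}(2\Z)$ in $G$ has index two, and it is the fundamental group of $Y=\dcover(L)$. The number of components of $L$ is $1+\dim H_1(Y;\F_2)$; see \cite[\S2]{bs}.

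Given a meridian-traceless $\rho:\pi\to\SU(2)$, define a homomorphism on $\pi^+$ by
\[ \tilde\rho(\gamma)=(-1)^{\phi(\gamma)/2}\rho(\gamma). \]
Each meridian $m$ satisfies $\rho(m^2)=-1$, and so $\tilde\rho(m^2)=1$. Thus $\tilde\rho$ descends to a representation $\pi_1(Y)\to\SU(2)$. This sign twist is familiar in the case of knots, for instance from work of Nagasato and Yamaguchi \cite{ny}.

\begin{lemma}\label{lem:normal-form}
Suppose that $Y=\dcover(L)$ is $\SU(2)$-abelian, and fix an oriented meridian $\mu$. Every meridian-traceless $\rho$ can be conjugated so that $\rho(\mu)=j$ and $\tilde\rho$ is a character $\chi:H_1(Y)\to\{e^{i\theta}\}$. In this form $\rho$ is determined by $\chi$, conjugation by $j$ replaces $\chi$ with $\chi^{-1}$, and $\rho$ is abelian if and only if $\chi=\chi^{-1}$.
\end{lemma}

\begin{proof}
The image of $\tilde\rho$ is abelian, so we may conjugate it into $\{e^{i\theta}\}$. If it is central, then we are still free to conjugate $\rho(\mu)$ to $j$. Suppose that it is not. The elements $m\mu^{-1}$, with $m$ ranging over all oriented meridians, generate $\pi_1(Y)$. Hence some $m$ satisfies $\rho(m)=e^{i\theta}\rho(\mu)$ with $\sin\theta\neq0$. Since $\rho(m)$ and $\rho(\mu)$ both have real part zero, $\rho(\mu)$ is orthogonal to $i$. Conjugation by an element of $\{e^{i\theta}\}$ then takes it to $j$.

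The remaining claims follow from $\pi=\pi^+\cup\pi^+\mu$ and $je^{i\theta}j^{-1}=e^{-i\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $2H_1(Y)=0$]
We first note that both manifolds named in the theorem are $\SU(2)$-abelian, since a free factor $\Z/2\Z$ must map to the center of $\SU(2)$.

Now let $Y$ be $\SU(2)$-abelian of genus 2, with $2H_1(Y)=0$, and write $Y=\dcover(L)$ by \cite{bh}. Every character of $H_1(Y)$ is its own inverse, so all meridian-traceless representations of $\pi$ are abelian by Lemma~\ref{lem:normal-form}. Xie and Zhang \cite[Theorem~1.5]{xz} showed that this happens only for the unknot, the Hopf link, and connected sums of Hopf links. Thus $Y\cong\#^k\RP^3$ for some $k\geq0$. This manifold has Heegaard genus $k$, so $k=2$.
\end{proof}

It remains to consider cyclic groups $H_1(Y)$ of orders $3$ through $7$. For odd orders we will use the following results of Baldwin and Sivek.

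\begin{theorem}[\cite{bs}]\label{thm:bs}
\leavevmode
\begin{enumerate}[(a)]
\item\label{bs:cover} A knot $K$ of bridge index $3$ is $\SU(2)$-simple if and only if $\dcover(K)$ is $\SU(2)$-abelian. In this case $K$ is hyperbolic and $\dcover(K)$ has Heegaard genus 2. Every $\SU(2)$-abelian manifold of genus 2 with first homology of odd order arises in this way.
\item\label{bs:taut} An $\SU(2)$-abelian manifold whose first homology is cyclic of prime power order has no co-orientable taut foliation.
\item\label{bs:khi} If $K$ is $\SU(2)$-simple and $p=\det(K)$ is prime, then $K$ has exactly $\frac{p-1}2$ conjugacy classes of irreducible meridian-traceless representations. They are nondegenerate, and $\dim\KHI(K)=\dim I^\natural(K)=p$. Moreover, the coefficient of $t^i$ in $\Delta_K(t)$ is $(-1)^{i+\sigma(K)/2}\dim\KHI(K,i)$.
\end{enumerate}
\end{theorem}

In \cite{bs}, part \ref{bs:cover} is Propositions~2.1 and 2.3 with Remark~2.2; part \ref{bs:taut} is Lemma~4.2 with Corollary~4.5; and part \ref{bs:khi} is Propositions~3.1 and 3.2 with Theorem~3.3.

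\section{Left orders and $\SU(2)$-abelian manifolds}\label{sec:orders}

Let $K\subset S^3$ be a hyperbolic fibered knot with monodromy $h$, and let $c(h)$ be its fractional Dehn twist coefficient. Honda, Kazez, and Mati\'c \cite[\S3]{hkm} proved that $h$ is right-veering exactly when $c(h)>0$. It is therefore left-veering, meaning that $h^{-1}$ is right-veering, exactly when $c(h)<0$. We need two further results.

\begin{theorem}[Boyer--Gordon--Hu \cite{bgh}]\label{thm:bgh}
If $K\subset S^3$ is a hyperbolic fibered knot with $c(h)\neq0$, then the $n$-fold cyclic branched cover of $K$ has left-orderable fundamental group for every $n\geq2$.
\end{theorem}

\begin{theorem}[Li \cite{li}]\label{thm:li}
A closed, orientable, irreducible 3-manifold of Heegaard genus 2 with left-orderable fundamental group admits a co-orientable taut foliation.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:veering}]
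The two conclusions are equivalent by Theorem~\ref{thm:bs}\ref{bs:cover}. If they fail, then $K$ is hyperbolic and $Y=\dcover(K)$ is $\SU(2)$-abelian of Heegaard genus 2. The hypothesis on the monodromy gives $c(h)\neq0$, so $\pi_1(Y)$ is left-orderable by Theorem~\ref{thm:bgh}. In particular it is torsion-free.

By Haken's lemma, a reducible rational homology sphere of genus 2 is a connected sum of two lens spaces, and its fundamental group has torsion. Hence $Y$ is irreducible. Theorem~\ref{thm:li} now provides a co-orientable taut foliation on $Y$, contradicting Theorem~\ref{thm:bs}\ref{bs:taut}.
\end{proof}

\section{Differentials on instanton knot homology}\label{sec:khi}

Let $K\subset S^3$ be an oriented knot of genus $g\geq1$, and write
\[ V=\KHI(-S^3,K)=\bigoplus_{i=-g}^gV_i,\qquad v_i=\dim V_i=\dim\KHI(K,i). \]
By \cite{km-excision,km-alexander}, we have $v_i=v_{-i}$, the number $v_0$ is odd, and $v_g\geq1$ with equality exactly when $K$ is fibered.

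Li and Ye \cite[Theorem~3.20]{ly-large} used bypass maps to construct two spectral sequences from $V$ to $I^\#(S^3)$. We denote their first differentials by
\[ d_+:V_i\to V_{i+1},\qquad d_-:V_i\to V_{i-1}. \]
These are defined up to nonzero scalars, and they have the following known properties.

\begin{enumerate}[(D1)]
\item\label{d:square} We have $d_+^2=d_-^2=0$. Reversing the orientation of $K$ negates the grading and exchanges $d_+$ with $d_-$ \cite[\S6]{ly-ii}.
\item\label{d:commute} There is a scalar $\lambda\neq0$ such that $d_+d_-=\lambda\,d_-d_+$ \cite[\S6.2]{ly-ii}.
\item\label{d:cone} The unreduced singular instanton homology $I^\#(S^3,K)$ has dimension $2\dim V-2\rank(d_++d_-)$ \cite[Theorem~1.4]{bly}.
\item\label{d:veering} If $K$ is fibered and its monodromy is not right-veering, then $d_+:V_{g-1}\to V_g$ is nonzero. This is how Baldwin and Sivek prove that $V_{g-1}\neq0$ in \cite[Theorem~1.7]{bs-trefoil}; see \cite[\S1.4]{bs-trefoil}, and \cite[\S1.1]{bly} for its interpretation in terms of $d_\pm$.
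\end{enumerate}

We also need one instance of the duality between a knot and its mirror.

\begin{lemma}\label{lem:mirror}
The rank of $d_-:V_g\to V_{g-1}$ for $K$ equals the rank of $d_+:V_{g-1}\to V_g$ for the mirror of $K$.
\end{lemma}

\begin{proof}
We use the notation of \cite[\S2.2]{ly-ii}. Let $\bG_n$ be the sutured instanton homology of the orientation-reversed exterior of $K$, with two sutures of slope $-n$. It has a symmetric grading, which vanishes above $g+\frac{|n|-1}2$. Let $T_n$ be the summand in that grading, and let $S_n$ be the summand one grading lower. There are bypass exact triangles
\[ \cdots\to(\bG_n,i\pm\tfrac12)\to(\bG_{n+1},i)\to V_{i\mp n/2}\to(\bG_n,i\pm\tfrac12)\to\cdots, \]
and for every $n$, the map $d_\pm$ is the composite $V\to\bG_n\to V$ of the maps with the corresponding sign.

Take $n\geq2$. The map $T_n\to V_g$ of sign $+$ and the map $V_g\to T_{-n}$ of sign $-$ are isomorphisms, since the third term of each triangle vanishes. The triangles containing $V_{g-1}\to T_n$ and $T_{-n}\to V_{g-1}$ then give
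\begin{align*}
\dim S_{n+1}&=v_g+v_{g-1}-2\rank(d_+:V_{g-1}\to V_g),\\
\dim S_{-n-1}&=v_g+v_{g-1}-2\rank(d_-:V_g\to V_{g-1}).
\end{align*}
Mirroring $K$ negates slopes and dualizes sutured instanton homology. It therefore exchanges $\dim S_{n+1}$ with $\dim S_{-n-1}$ and preserves each $v_i$.
\end{proof}

The next argument is modeled on one in knot Floer homology due to Ni \cite[Appendix]{ni}, which builds on work of Baldwin and Vela-Vick \cite{bvv}. See Truong \cite{truong} for the third Alexander grading from the top in that setting.

\begin{proposition}\label{prop:nine}
Let $K\subset S^3$ be a fibered knot of genus $g\geq2$ whose monodromy is neither right-veering nor left-veering. Then $\dim\KHI(K)\geq9$.
\end{proposition}

\begin{proof}
Property \ref{d:veering} applies to both $K$ and its mirror. By Lemma~\ref{lem:mirror}, both of the maps
\[ V_{g-1}\xrightarrow{d_+}V_g\xrightarrow{d_-}V_{g-1} \]
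are nonzero. Their composite is also nonzero, because $v_g=1$. By \ref{d:commute} there is then some $z\in V_{g-1}$ with $d_+d_-z\neq0$. The element $w=d_-z\in V_{g-2}$ satisfies
\[ d_+w\neq0,\qquad d_-w=0, \]
so $v_{g-2}\geq1$. Furthermore, $d_-$ kills the nonzero subspace $d_-(V_g)\subset V_{g-1}$ but does not kill $z$, so $v_{g-1}\geq2$. If $g\geq3$, we conclude that
\[ \dim V\geq2(1+2+1)+v_0\geq9. \]

If $g=2$, then $w\in V_0$. The same argument applied to the reverse of $K$ gives, by \ref{d:square}, an element $w'\in V_0$ with $d_-w'\neq0$ and $d_+w'=0$. Thus $w$ and $w'$ are linearly independent. Since $v_0$ is odd it is at least $3$, and $\dim V\geq2(1+2)+3=9$.
\end{proof}

For $\SU(2)$-simple knots we have a further constraint, which does not require fiberedness.

\begin{proposition}\label{prop:rank}
If $K$ is $\SU(2)$-simple and $p=\det(K)$ is prime, then $d_++d_-$ has rank $\frac{p-1}2$.
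\end{proposition}

\begin{proof}
Daemi and Scaduto \cite{ds} associate to $K$ a chain complex with underlying vector space $\tilde C=C\oplus C\oplus\C$, where $C$ is generated by the irreducible critical points of a perturbed singular Chern--Simons functional. It has an endomorphism $\chi$ that maps the first copy of $C$ identically to the second and vanishes on the other summands. They prove that $\tilde C$ computes $I^\natural(K)$, and that the mapping cone of $2\chi$ computes $I^\#(S^3,K)$; see \cite[\S8]{ds}, in particular Theorem~8.13.

By Theorem~\ref{thm:bs}\ref{bs:khi}, the unperturbed irreducible critical points are nondegenerate, so we may take $\dim C=\frac{p-1}2$. Then $\dim\tilde C=p=\dim I^\natural(K)$, and the differential on $\tilde C$ must vanish. It follows that
\[ \dim I^\#(S^3,K)=2p-2\rank\chi=2p-(p-1). \]
Comparing this with \ref{d:cone} completes the proof.
\end{proof}

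\section{Homology of orders 3, 5, and 7}\label{sec:odd}

We treat these three orders together. For $3$ and $5$ this gives a different proof of the result in \cite{bs}.

\begin{lemma}\label{lem:nonfibered}
An $\SU(2)$-simple knot $K$ of determinant $p\in\{3,5,7\}$ is either fibered, or else $5_2$ or its mirror.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:bs}\ref{bs:khi} and the equation $\Delta_K(1)=1$ give $\sum v_i=p$ and $\sum(-1)^iv_i=\pm1$. The sums
\[ \sum_{i\text{ even}}v_i\qquad\text{and}\qquad\sum_{i\text{ odd}}v_i \]
are therefore $\frac{p-1}2$ and $\frac{p+1}2$ in some order. The first sum is odd and the second is even.

Suppose that $K$ is not fibered, so that $v_g+v_{-g}\geq4$. Then $p=7$, and the two sums are $3$ and $4$ respectively. Hence $g$ is odd, $v_{\pm g}=2$, and $V_i=0$ for every other odd $i$.

Assume first that $g\geq3$. Since $g-1$ is even and nonzero, we have $v_{g-1}\leq1$. The map $d_++d_-$ preserves each of the subspaces
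\[ V_g\oplus V_{g-1}\qquad\text{and}\qquad V_{-g}\oplus V_{1-g}, \]
and it vanishes on all other $V_i$. On $V_g$ we have $d_+d_-=\lambda\,d_-d_+=0$ by \ref{d:commute}. As $v_{g-1}\leq1$, one of the maps $d_-:V_g\to V_{g-1}$ and $d_+:V_{g-1}\to V_g$ must be zero, and the other has rank at most $1$. So $d_++d_-$ has rank at most $1$ on the first subspace, and likewise on the second. This is impossible, because its total rank is $3$ by Proposition~\ref{prop:rank}.

Thus $g=1$, with $v_1=2$ and $\dim\KHI(K)=7$. Li and Ye \cite[Theorem~1.13]{ly-ii}, building on the classification of nearly fibered knots of genus one in \cite{bs-nonfibered}, proved that $5_2$ and its mirror are the only knots with these three properties.
\end{proof}

\begin{proposition}\label{prop:no-3-bridge}
No knot of bridge index $3$ and determinant $3$, $5$, or $7$ is $\SU(2)$-simple.
\end{proposition}

\begin{proof}
Suppose that $K$ is such a knot and is $\SU(2)$-simple. Since $5_2$ is a 2-bridge knot, $K$ is fibered by Lemma~\ref{lem:nonfibered}. The fibered knots of genus one are the trefoils and the figure eight, which are also 2-bridge, so $g(K)\geq2$. The group $H_1(\dcover(K))$ has prime order, so by Theorem~\ref{thm:veering} the monodromy of $K$ is neither right-veering nor left-veering. Proposition~\ref{prop:nine} now gives $\dim\KHI(K)\geq9$, whereas Theorem~\ref{thm:bs}\ref{bs:khi} gives $\dim\KHI(K)\leq7$.
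\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det7}]
The first claim is part of Lemma~\ref{lem:nonfibered}. For the second, Proposition~\ref{prop:no-3-bridge} shows that $K$ is a 2-bridge knot. Up to mirroring, the 2-bridge knots of determinant $7$ are $T_{2,7}$ and $5_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $|H_1(Y)|\in\{3,5,7\}$]
If $Y$ were $\SU(2)$-abelian, then by Theorem~\ref{thm:bs}\ref{bs:cover} it would be the branched double cover of an $\SU(2)$-simple knot of bridge index $3$ and determinant $|H_1(Y)|$. Proposition~\ref{prop:no-3-bridge} rules this out.
\end{proof}

\section{Homology of orders 4 and 6}\label{sec:even}

Throughout this section, $Y$ is an $\SU(2)$-abelian manifold of Heegaard genus 2 with
\[ H_1(Y)\cong\Z/2n\Z,\qquad n\in\{2,3\}. \]
We write $Y=\dcover(L)$, where $L$ is in 3-bridge position. Then $L$ has two components. One of them has a single bridge and is an unknot $U$, and the other is a knot $K$ of bridge index at most 2. We orient them so that their linking number $l$ is nonnegative.

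Our plan is to bound the instanton homology of $L$, use the bound to find its Alexander polynomial, and then read off its Thurston norm. Li, Xie, and Zhang \cite{lxz} use the same combination of tools for links with smaller instanton homology.

\begin{lemma}\label{lem:link-rank}
For any basepoint $p\in L$, we have $\dim I^\natural(L,p)\leq2n$.
\end{lemma}

\begin{proof}
Let $\mu$ be a meridian at $p$. The critical set of the unperturbed Chern--Simons functional defining $I^\natural(L,p)$ is the space of meridian-traceless $\rho$ with $\rho(\mu)=j$; see \cite{km-unknot} or \cite[\S3]{xz}. Exactly two characters of $H_1(Y)$ are their own inverses. By Lemma~\ref{lem:normal-form}, the critical set thus consists of at most two abelian representations and at most $n-1$ circles of irreducible ones, each circle being an orbit of the centralizer of $j$. We will check that it is Morse--Bott.

Let $\rho$ correspond to the character $\chi$. With coefficients twisted by the adjoint action, we have
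\[ H^1(Y;\su(2))\cong H^1(Y;\R)\oplus H^1(Y;\C_{\chi^2}). \]
This vanishes if $\chi^2$ is trivial. Otherwise $\chi^2$ has prime order $n$. Take a two-generator presentation of $\pi_1(Y)$, and let $A$ be its Fox matrix evaluated at $\chi^2$, so that the 1-cocycles form the subspace $\ker A\subset\C^2$. The ring map $\Z[e^{2\pi i/n}]\to\F_n$ sending $e^{2\pi i/n}$ to $1$ takes $A$ to a presentation matrix for $H_1(Y;\F_n)\cong\F_n$, and so $A\neq0$. The cocycles therefore have dimension at most $1$, while the coboundaries have dimension $1$. Hence $H^1(Y;\su(2))=0$ in all cases. Since $\pi_1(Y)$ has finite index in $G$, we also have $H^1(G;\su(2))=0$.

Let $L^\natural$ be the union of $L$ with a small meridional circle at $p$. By \cite[Lemma~3.13]{km-yaft}, the kernel of the Hessian at $\rho$ consists of the classes in $H^1(S^3\setminus L^\natural;\su(2))$ that vanish on every meridian. Equivalently, it is $H^1(G^\natural;\su(2))$, where
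\[ G^\natural=G*_{\langle\mu\rangle}(\Z/2\Z)^2 \]
is the group of $L^\natural$ modulo the squares of its meridians. The factor $(\Z/2\Z)^2$ acts on $\su(2)$ as the diagonal subgroup of $\SO(3)$, so its cohomology vanishes. The Mayer--Vietoris sequence becomes
\[ 0\to H^0(G;\su(2))\to\R\to H^1(G^\natural;\su(2))\to0. \]
The kernel of the Hessian thus has dimension $0$ if $\rho$ is abelian and $1$ if $\rho$ is irreducible, which is the Morse--Bott condition.

As in the case of knots \cite[Proposition~7.3]{zentner}, a small holonomy perturbation now replaces each circle by two nondegenerate critical points. The resulting chain complex has at most $2+2(n-1)=2n$ generators.
\end{proof}

Let $\Delta(x,y)$ be the multivariable Alexander polynomial of $L$, where $x$ and $y$ are the meridians of $U$ and $K$. We normalize it so that $\Delta(x^{-1},y^{-1})=\Delta(x,y)$, with all exponents in $\Z+\frac{l-1}2$. For a suitable choice of sign, the Torres formulas \cite{torres} read
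\begin{equation}\label{eq:torres}
\Delta(x,1)=[l]_x,\qquad\Delta(1,y)=[l]_y\,\Delta_K(y),\qquad\text{where }[l]_t=\frac{t^{l/2}-t^{-l/2}}{t^{1/2}-t^{-1/2}}.
\end{equation}
We also have $|\Delta(-1,-1)|=\frac12\det(L)=n$ and $l\equiv n\pmod2$; see \cite[Lemma~7.1]{bs} and its proof. Set
\[ u=x^{1/2}-x^{-1/2},\qquad v=y^{1/2}-y^{-1/2}, \]
and let $\|f\|$ denote the sum of the absolute values of the coefficients of $f$.

\begin{lemma}\label{lem:norms}
We have $\|\Delta_K\|\leq n$ and $\|uv\Delta\|=\dim\KHI(L)=4n$.
\end{lemma}

\begin{proof}
Take $p\in K$. Xie and Zhang \cite[Proposition~3.5]{xz} showed that removing a component not containing $p$ divides $\dim I^\natural$ by at least $2$. By \cite{km-alexander,km-unknot} and Lemma~\ref{lem:link-rank}, we thus have
\[ \|\Delta_K\|\leq\dim\KHI(K)=\dim I^\natural(K)\leq\tfrac12\dim I^\natural(L,p)\leq n. \]

Li and Ye \cite[Theorem~1.4]{ly-euler} proved that the multi-graded Euler characteristic of $\KHI(L)$ is $uv\Delta$, up to a unit. For a link of $\ell$ components, Xie \cite{xie} proved that $\dim\KHI(L)\leq2^{\ell-1}\dim I^\natural(L,p)$. Therefore
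\[ 4n=|(uv\Delta)(-1,-1)|\leq\|uv\Delta\|\leq\dim\KHI(L)\leq2\dim I^\natural(L,p)\leq4n.\qedhere \]
\end{proof}

\begin{lemma}\label{lem:polynomial}
One of the following holds:
\begin{enumerate}[(i)]
\item\label{case:sum} $l=1$ and $\Delta(x,y)=\Delta_K(y)$;
\item\label{case:torus} $l=n$ and $\Delta(x,y)=[n]_z$, where $z=xy^b$ for some $b\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u\Delta=\sum_kf_k(y)x^k$, where $k\in\Z+\frac l2$. Symmetry gives $f_{-k}(y)=-f_k(y^{-1})$. Evaluating $u\Delta$ and its $x$-derivative at $x=1$, we get
\begin{equation}\label{eq:moments}
\sum_kf_k=0,\qquad\sum_kkf_k=[l]_y\,\Delta_K(y).
\end{equation}
By \eqref{eq:torres} we have $f_k(1)=0$ for all $k$, except that $f_{\pm l/2}(1)=\pm1$ when $l>0$.

The numbers $w_k=\|vf_k\|$ are even, they satisfy $w_k=w_{-k}$, and their sum is $4n$ by Lemma~\ref{lem:norms}. If $w_k=2$, then $vf_k=y^r-y^{r'}$ for some $r\neq r'$, and $f_k(1)=r-r'$. This has two consequences. A nonzero $f_k$ with $f_k(1)=0$ has $w_k\geq4$; and if $l>0$ and $w_{l/2}=2$, then $f_{l/2}=y^a$ for some $a$.

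If $l=0$ then $n=2$, so at most two of the $f_k$ are nonzero. Both sums in \eqref{eq:moments} vanish, which forces $\Delta=0$, a contradiction. Hence $l>0$, and by Gauss's lemma the coefficients of $[l]_y\Delta_K(y)$ have no common factor.

If $f_{\pm l/2}$ are the only nonzero $f_k$, then \eqref{eq:moments} gives $lf_{l/2}=[l]_y\Delta_K(y)$. Thus $l=1$ and \ref{case:sum} holds. We assume from now on that some other $f_k$ is nonzero.

\smallskip\noindent\textbf{Case 1: $n=2$.}
The $w_k$ sum to $8$, so the nonzero ones must be $w_{\pm l/2}=2$ and $w_0=4$. Then $f_{\pm l/2}=\pm y^{\pm a}$, and \eqref{eq:moments} becomes
\[ f_0=y^{-a}-y^a,\qquad\tfrac l2(y^a+y^{-a})=[l]_y\Delta_K(y). \]
Since $l$ is even, we conclude that $l=2$ and $\Delta=x^{1/2}y^a+x^{-1/2}y^{-a}$. This is \ref{case:torus} with $b=2a$.

\smallskip\noindent\textbf{Case 2: $n=3$.}
Now $l$ is odd, so the index $0$ does not occur. The $w_k$ sum to $12$, so the nonzero ones are $w_{\pm l/2}=2$ and a single further pair $w_{\pm k}=4$. We have $f_{l/2}=y^a$ with $a\in\Z$.

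Put $s=y^a+f_k$. Then $s(1)=1$, and the first equation in \eqref{eq:moments} says that $s(y)=s(y^{-1})$. We can therefore write
\[ vs=h(y)-h(y^{-1}), \]
where $h$ has exponents in $\{\frac12,\frac32,\dots\}$. Differentiating at $y=1$ gives $h'(1)=\frac12$, which implies that $\|h\|$ is odd. By the symmetry of $s$, we also have
\[ 4=w_k=\|v(s-y^{|a|})\|. \]
If $a=0$, this says that $\|h-y^{1/2}\|=2$. But $h-y^{1/2}$ has positive exponents and its derivative vanishes at $1$, so that is impossible. Thus $a\neq0$, the exponents of $vy^{|a|}$ are positive, and
\[ 4=\|h\|+\|h-vy^{|a|}\|. \]
One of these two summands equals $1$. Since $h'(1)=\frac12$, either $h=y^{1/2}$ or $h-vy^{|a|}=-y^{1/2}$. In the first case $s=1$ and $f_k=1-y^a$. In the second, $s=y^a-1+y^{-a}$ and $f_{-k}=1-y^a$. After replacing $k$ with $-k$ if necessary, we may assume that $f_k=1-y^a$. The second equation in \eqref{eq:moments} now reads
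\begin{equation}\label{eq:last}
[l]_y\,\Delta_K(y)=m(y^a-2+y^{-a})+l,\qquad m=\tfrac l2-k\in\Z\setminus\{0,l\}.
\end{equation}

If $l=1$, then $\|\Delta_K\|=2|m|+|2m-1|\geq5$, contrary to Lemma~\ref{lem:norms}. So $l\geq3$. Evaluating \eqref{eq:last} at any $l$th root of unity $\zeta\neq1$ gives
\[ \zeta^a+\zeta^{-a}=2-\tfrac lm\neq2. \]
It follows that $a$ is coprime to $l$, and then that all nontrivial $l$th roots of unity have the same real part. Hence $l=3$, $m=1$, and $k=\frac12$. This determines every $f_k$, and we find that $\Delta=xy^a+1+x^{-1}y^{-a}$, which is \ref{case:torus} with $b=a$.
\end{proof}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main} when $H_1(Y)$ is cyclic of order $4$ or $6$]
Let $X$ be the exterior of $L$. Since $l\neq0$, it is irreducible with incompressible boundary, and the first homology of each boundary torus injects into $H_1(X)$ with finite index.

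Ghosh and Li \cite[Theorem~1.18]{gl} proved that the multi-grading on $\KHI(L)$ detects the Thurston norm of such an exterior: for $\psi\in H^1(X;\Z)$, the width of the support of $\KHI(L)$ as measured by $\psi$ equals the Thurston norm of $\psi$ plus $|\psi(x)|+|\psi(y)|$. By Lemma~\ref{lem:norms} there is no cancellation in the Euler characteristic, so this support agrees with that of $uv\Delta$. The factor $uv$ contributes $|\psi(x)|+|\psi(y)|$ to the width. Hence the Thurston norm of $\psi$ is the $\psi$-width of the Newton polygon of $\Delta$. In particular, the norm vanishes on the class
\[ (\psi(x),\psi(y))=\begin{cases}(1,0)&\text{in case \ref{case:sum} of Lemma~\ref{lem:polynomial}},\\(-b,1)&\text{in case \ref{case:torus}}.\end{cases} \]

This class is dual to a properly embedded, oriented surface whose components all have nonnegative Euler characteristic. It restricts nontrivially to each boundary torus, so the essential boundary curves of the surface on that torus have slope $\ker\psi$. Choose a component $A$ whose boundary on $\partial N(K)$ is nonzero in $H_1(\partial N(K))$. Since $\partial A$ is nullhomologous in $X$, it also includes an essential curve on $\partial N(U)$. Thus $A$ is an annulus joining the two tori.

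In case \ref{case:sum}, the ends of $A$ are a longitude of $U$ and a meridian of $K$. Then $L$ is the connected sum of $K$ with a Hopf link, and $Y\cong\RP^3\#\dcover(K)$. Here $n=3$ because $l$ is odd. So $K$ is a 2-bridge knot of determinant $3$, and $Y$ is homeomorphic to $\RP^3\#L(3,1)$.

In case \ref{case:torus}, the end of $A$ on $\partial N(K)$ has the integral slope $lb$. Thus $K$ is isotopic, in the complement of $U$, to a simple closed curve on the unknotted torus $\partial N(U)$. This curve has linking number $l\geq2$ with $U$, so it is neither a meridian nor a Seifert longitude of $U$. It follows that $U$ and $K$ are fibers of a Seifert fibration of $S^3$, which lifts to a Seifert fibration of $Y$.

Sivek and Zentner \cite[Theorem~1.2]{sz} proved that an $\SU(2)$-abelian Seifert fibered rational homology sphere is $S^3$, a lens space, or $\RP^3\#\RP^3$, or else has base orbifold $S^2(2,4,4)$ or $S^2(3,3,3)$. In the last two cases its first homology surjects onto $\Z/2\Z\oplus\Z/4\Z$ or $(\Z/3\Z)^2$. Since $H_1(Y)$ is cyclic and nontrivial, $Y$ must be a lens space. This contradicts the assumption that $Y$ has Heegaard genus 2, so case \ref{case:torus} does not occur.
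\end{proof}

\end{document}
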